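# A short proof of the asymptotic stability of the Yang–Mills instanton on a wormhole

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalczyk and Monreal proved that the Yang–Mills instanton on the $(4+1)$-dimensional wormhole is asymptotically stable under odd perturbations that are small in the energy space. We give a short, self-contained proof. For odd perturbations $v$, the ordinary dilation functional $\int (rv_r+\frac12v)v_t\,dr$ is bounded by the energy and has a coercive time derivative. No Darboux transformation, smoothing operator or cutoff is needed. The proof also gives an explicit smallness threshold and uniform convergence on the whole line.

## 1. Introduction

In the spherically symmetric magnetic ansatz, the $SU(2)$ Yang–Mills equations on the $(4+1)$-dimensional wormhole reduce to
$$
u_{tt}=u_{rr}+\frac{r}{1+r^2}\,u_r+\frac{2u(1-u^2)}{1+r^2},\qquad r\in\mathbb R. \tag{1}
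$$
Throughout, we write
$$
\rho=\sqrt{1+r^2},\qquad S=\frac1{1+r^2},\qquad H=\frac r\rho ,
$$
and $\int$ means $\int_{\mathbb R}dr$. The instanton is the static solution $H$.

For a solution $u=H+v$, define
$$
N(t)^2=\int\rho\,\big(v_t^2+v_r^2+Sv^2\big),\qquad K(t)=\int S\,\big(v_t^2+v_r^2+v^2\big).
$$
The *odd energy space* $X$ consists of the pairs $(v,v_t)$ of odd functions for which the norm $N$ is finite.

### Previous work

The best previously known result is the following.

**Theorem A** (Kowalczyk–Monreal [1, Theorem 2.1]). *There is $\delta>0$ such that, for odd data with $N(0)^2<\delta$ and for every $R>0$,*
$$
\lim_{t\to\infty}\int_{-R}^R\big(v_t^2+v_r^2+v^2\big)\,dr=0,
\qquad
\lim_{t\to\infty}\int\frac{\min\{1,|r|^{-1}\}}{\rho}\,v^2=0 .
$$

To my knowledge, the proof in [1] is the only one in the literature. It follows the method of [4, 5]. A first virial estimate leaves an error term localized near the throat. To control that term, one applies a Darboux transformation, regularizes it by $(1-\epsilon\partial_r^2)^{-1}$, and proves another virial estimate for the transformed equation. This requires commutator estimates, an estimate transferring the information back to $v$, and a hierarchy of five parameters.

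Related results for different equations include soliton resolution for equivariant wave maps on the $(3+1)$-dimensional wormhole [6], and conditional stability of a Yang–Mills kink on an extremal black hole [7].

### What is new

**Theorem 1.** *Let the data be odd, with $\varepsilon:=N(0)\le 1/100$. Then the solution is global, $N(t)\le4\varepsilon$ for all $t$, and*
$$
\int_0^\infty K(t)\,dt\le1000\,\varepsilon^2,\qquad \lim_{t\to\infty}K(t)=0 .
$$

Theorem 1 contains Theorem A, with $\delta=10^{-4}$. Indeed, $S$ is bounded below on bounded intervals, and $\min\{1,|r|^{-1}\}/\rho\le\sqrt2\,S$.

It also contains [1, Theorem 2.2], which gives the same conclusions in terms of $w=\rho^{1/2}v$ when $\|w_t\|_{L^2}+\|w_r\|_{L^2}+\|w/\rho\|_{L^2}$ is initially small. Since $\rho^{1/2}v_r=w_r-\frac12rSw$, the norm $N$ is at most $3/2$ times this sum.

The main contribution is the proof. We show that the derivative of
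$$
I=\int\Big(rv_r+\frac12v\Big)v_t
$$
is already coercive, so there is no localized error term to remove. The integral is taken with respect to $dr$, not the energy measure $\rho\,dr$, and this makes $I$ bounded without a cutoff. After a Hardy inequality, coercivity reduces to the sign of one quadratic polynomial.

The weight in $K$ is also strong enough to give a conclusion not stated in [1].

**Corollary 2.** *Under the hypotheses of Theorem 1, $\|u(t)-H\|_{L^\infty(\mathbb R)}\to0$ as $t\to\infty$.*

**Credit.** The general scheme is that of Kowalczyk, Martel and Muñoz [2, 3]: a virial functional made coercive by oddness, an auxiliary functional to recover $v_t$, and a weighted energy to pass to the limit. Multiplier estimates of this kind go back to Morawetz [8]. Absorbing a locally negative term by a Hardy inequality is familiar from waves on black hole backgrounds; see for example [9]. Our Hardy inequalities come from the classical ground state substitution. No result from these papers is used below.

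## 2. Preliminaries

We have $0<S\le1$, $|H|\le 1$, and
$$
H^2=r^2S=1-S,\qquad H'=\rho^{-3},\qquad S'=-2rS^2,\qquad (rS)'=S(2S-1).
$$
Substituting $u=H+v$ in (1) gives
$$
v_{tt}=v_{rr}+rSv_r-SF_v,\qquad F(r,v)=(2-3S)v^2+2Hv^3+\tfrac12v^4 . \tag{2}
$$
Here $F_v$ and $F_r$ denote the partial derivatives of $F(r,v)$.

Odd pairs in $C_c^\infty\times C_c^\infty$ are dense in $X$, because in the variable $x=\operatorname{arcsinh}r$ the norm is that of $H^1\times L^2(\cosh^2x\,dx)$. For odd $v$ and $y>0$, integrating $(v^2)_r$ over $(0,y)$ and over $(y,\infty)$ gives
$$
2v(y)^2\le\int_0^\infty2|vv_r|\,dr\le\int_0^\infty\rho\,(v_r^2+Sv^2)\,dr\le\tfrac12N^2 .
$$
Hence
$$
\|v\|_{L^\infty}\le N/2 . \tag{3}
$$

The local Cauchy theory is the standard one. The linear equation $v_{tt}=v_{rr}+rSv_r-Sv$ generates a group of isometries of $X$. By (3), the remaining term $(0,S(v-F_v))$ is a map from $X$ to $X$ that is Lipschitz on bounded sets. Picard iteration therefore gives a unique solution, continuous in $X$, which depends continuously on the data and continues as long as $N$ stays bounded.

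Smooth compactly supported data give smooth solutions with compact support in $r$, and we compute with such solutions. Once integrated in time, each identity below involves only continuous functionals on $X$. It therefore extends to all solutions by density.

## 3. Proof of Theorem 1

### Step 1. Two Hardy inequalities

For odd $v$,
$$
\text{(a)}\quad\int\rho\,v_r^2\ge\int\rho S\,(6S-1)v^2,
\qquad\qquad
\text{(b)}\quad\int S\,v_r^2\ge5\int S^3v^2 . \tag{4}
$$

It suffices to prove these for odd $v\in C_c^\infty$. Let $\phi$ be $rS$ or $H$. Since $v(0)=0$, we can write $v=\phi h$ with $h\in C_c^\infty$. Then $v_r^2=\phi^2h_r^2+\phi'(\phi h^2)_r$, so for any smooth weight $\omega>0$,
$$
\int\omega\,v_r^2\ge-\int(\omega\phi')'\,\phi\,h^2 .
$$

For (a), take $(\omega,\phi)=(\rho,rS)$. Then $\omega\phi'=2\rho^{-3}-\rho^{-1}$ and $-(\omega\phi')'=\rho S(6S-1)\phi$.

For (b), take $(\omega,\phi)=(S,H)$. Then $\omega\phi'=\rho^{-5}$ and $-(\omega\phi')'=5S^3\phi$.

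### Step 2. The solution stays small

Multiplying (2) by $\rho v_t$ shows that
$$
\mathcal E=\int\rho\,\Big[v_t^2+v_r^2+S\,(4-6S+4Hv+v^2)\,v^2\Big]
$$
is conserved. Applying (4a) to half of the term $v_r^2$ gives
$$
\mathcal E\ge\int\rho\,\Big[v_t^2+\tfrac12v_r^2+S\big(\tfrac72-3S-4|v|\big)v^2\Big].
$$
As long as $N\le1/20$, we have $|v|\le1/40$ by (3), and hence $\frac25N^2\le\mathcal E\le5N^2$. Conservation of $\mathcal E$ then gives $N\le4\varepsilon\le1/25$. By continuity, $N$ never reaches $1/20$. Thus the solution is global, and for all $t$,
$$
N(t)\le4\varepsilon,\qquad \|v(t)\|_{L^\infty}\le\tfrac1{50}. \tag{5}
$$

### Step 3. The dilation identity

Multiply (2) by $rv_r$ and integrate by parts, using $F_vv_r=\frac{d}{dr}[F(r,v)]-F_r$. This gives
$$
\frac d{dt}\int rv_rv_t=\int\Big\{-\tfrac12v_t^2+\big(\tfrac12-S\big)v_r^2+S\big[(2S-1)F+rF_r\big]\Big\}. \tag{6}
$$
Since $rF_r=6S(1-S)v^2+2SHv^3$, the square bracket equals
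$$
(-12S^2+13S-2)\,v^2+(6S-2)Hv^3+\big(S-\tfrac12\big)v^4 .
$$

Multiplying (2) instead by $\beta v$, where $\beta=1$ or $\beta=S$, gives
$$
\frac d{dt}\int\beta\,vv_t=\int\Big\{\beta\,\big(v_t^2-v_r^2-SvF_v\big)+\tfrac12(\beta'-rS\beta)'\,v^2\Big\}. \tag{7}
$$
Here $vF_v=(4-6S)v^2+6Hv^3+2v^4$. For $\beta=1$, this reads
$$
\frac d{dt}\int vv_t=\int\Big\{v_t^2-v_r^2-S\big[\big(\tfrac72-5S\big)v^2+6Hv^3+2v^4\big]\Big\}.
$$
Adding half of this to (6), we obtain the exact identity
$$
\boxed{\;-\dot I=\int S\,\Big[v_r^2+\big(12S^2-\tfrac{31}2S+\tfrac{15}4\big)v^2+(5-6S)Hv^3+\big(\tfrac32-S\big)v^4\Big].\;} \tag{8}
$$

Inside the bracket, the quartic term is nonnegative. By (5), the cubic term is at least $-5|v|^3\ge-\frac1{10}v^2$. Applying (4b) to the fraction $\frac{19}{20}$ of the term $v_r^2$, we find
$$
-\dot I\ge\frac1{20}\int S\,(v_r^2+v^2)+\int S\,\Big(\tfrac{67}4S^2-\tfrac{31}2S+\tfrac{18}5\Big)v^2 .
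$$
The last polynomial is positive, because its discriminant is $\frac{961}4-\frac{1206}5=-\frac{19}{20}$. Therefore
$$
-\dot I\ge\frac1{20}\int S\,(v_r^2+v^2). \tag{9}
$$

### Step 4. Decay

Let $J=\int Svv_t$. For $\beta=S$ we have $\frac12(\beta'-rS\beta)'=-\frac32(rS^2)'=S^2(\frac92-6S)$. Hence (7) and (5) give
$$
\dot J=\int S\,(v_t^2-v_r^2)+\int S^2\big(\tfrac12-6Hv-2v^2\big)v^2\ \ge\ \int S\,(v_t^2-v_r^2).
$$
Together with (9), this yields
$$
\frac d{dt}(J-40I)\ge K .
$$
The inequality $2|ab|\le a^2+b^2$ gives $|I|\le\frac34N^2$ and $|J|\le\frac12N^2$. By (5), $|J-40I|\le500\,\varepsilon^2$ at all times. Consequently
$$
\int_0^\infty K\,dt\le1000\,\varepsilon^2 .
$$

Finally, (2) and one integration by parts give
$$
\dot K=2\int S\,v_t\,\big(3rSv_r+v-SF_v\big).
$$
Since $|rS|\le\frac12$ and $|F_v|\le5|v|$, we have $|\dot K|\le8K$. Thus $\dot K$ is integrable on $(0,\infty)$, so $K$ has a limit as $t\to\infty$. The limit is zero because $K$ is integrable. This proves Theorem 1, and with it Theorem A. $\qquad\blacksquare$

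## 4. Proof of Corollary 2

This section is not needed for Theorem A. By oddness, it suffices to bound $v(t,y)$ uniformly for $y\ge0$. Fix such a $y$, and put
$$
R=\rho(y),\qquad A=[y,y+R],\qquad m(t)=\frac1R\int_Av^2\,dr .
$$
On $A$ we have $R\le\rho\le2R$. Therefore
$$
m\le4RK,\qquad \int_A(v_t^2+v_r^2)\,dr\le N^2/R .
$$
In particular, $m(t)\to0$ by Theorem 1. By Cauchy–Schwarz, $|\dot m|\le2Nm^{1/2}/R$, and so
$$
\Big|\frac d{dt}m^{3/2}\Big|\le\frac{3Nm}R\le12NK\le K .
$$
Integrating from $t$ to $\infty$ gives $m(t)^{3/2}\le\eta(t)$, where $\eta(t)=\int_t^\infty K(s)\,ds$.

Comparing $v(t,y)^2$ with the mean of $v^2$ over $A$, we conclude that
$$
v(t,y)^2\le m+2\int_A|vv_r|\,dr\le m+2Nm^{1/2}\le\eta(t)^{2/3}+\eta(t)^{1/3}.
$$
The right side is independent of $y$ and tends to zero. $\qquad\blacksquare$

## 5. Remarks

These remarks are not used in the proofs.

1. **Relation to [1].** In the variable $w=\rho^{1/2}v$, our functional is $I=\int(Hw_r+\frac12H'w)w_t$. It thus belongs to the family of virial functionals considered in [1], with the instanton itself as the weight. With this weight, the nonlinear terms in (8) carry the same factor $S$ as the quadratic terms, which is why a bound on $\|v\|_{L^\infty}$ absorbs them.

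2. **A check on (8).** Insert $v=-\lambda H$ in the right side of (8) and substitute $r=\tan\theta$. The result is $\frac\pi2\lambda^2(\lambda-1)(\lambda-2)$. Its zeros correspond exactly to the static solutions $u=H$, $u=0$ and $u=-H$ of (1).

3. **The role of oddness.** The quadratic part of (8) vanishes on the even zero mode $v=S$, so (9) fails without the parity assumption. The conjecture in [1] about general perturbations is not addressed here.
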